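\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\JJ}{\mathbb J}
\newcommand{\s}{\mathfrak s}
\newcommand{\m}{\mathfrak m}
\newcommand{\w}{\mathbf w}
\newcommand{\z}{\mathbf z}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\PD}{PD}

\begin{document}
\title[Local maps from arbitrary link cobordisms]{Local maps of link Floer complexes from arbitrary cobordisms in definite four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

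\begin{abstract}
Cavallo proved that concordant links have locally equivalent collapsed link Floer complexes. We extend this from concordances in $S^3\times I$ to link cobordisms in negative definite four-manifolds, with any mixture of orientable and non-orientable components. If the mod $2$ class of the cobordism has an integral lift, it induces a local map of explicit degree between the multi-variable complexes, in which only the two variables of each non-orientable component are identified. The homological hypothesis cannot be dropped.

We deduce an adjunction inequality for $\upsilon$ and non-orientable surfaces, and sharper crosscap bounds which hold in every $\Z/2$-homology ball. We also find topologically slice links that bound a punctured Klein bottle and a disjoint disk, but need arbitrarily large first Betti number once the first surface is required to be orientable.
\end{abstract}
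\maketitle

\section{Introduction}
In \cite{Cavallo} Cavallo carried over to links the equivalence relations that Hom \cite{Hom} and Zemke \cite{ZSum} had introduced for knot Floer complexes. His main theorem \cite[Theorem 1.2]{Cavallo} says that a concordance in $S^3\times I$ gives a local equivalence between the collapsed complexes $cCFL^\infty$ of its ends. From it he derives bounds for the slice genus of a link and, following Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, for the first Betti number of an unoriented surface in $D^4$.

Related results fall into two groups. For oriented surfaces, the maps of Zemke \cite{ZFun,ZGr} are defined on the multi-variable complex and in any four-manifold. They reprove Cavallo's theorem \cite[Remark 1.3]{Cavallo} and bound $\Upsilon_K(t)$ in definite manifolds; see \cite{HR} for invariants of $\tau$-type. For non-orientable surfaces, the maps of \cite{OSS,Fan,Cavallo} and their applications in \cite{GM,BKST} concern cobordisms in a cylinder, and they use a single variable. Fan \cite{Fan} asked for a map and a grading formula when the four-manifold is not a cylinder. There, non-orientable surfaces have been studied with correction terms instead \cite{LRS,ST}. Recently Ballinger and Dunkerley \cite{BD} generalized one inequality from each group to Alishahi's invariant \cite{Alishahi} of $\Theta$-graphs, treating full twists and certain foam moves in $S^3$.

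We prove one statement which covers both kinds of surfaces. A \emph{definite cobordism} is a smooth, compact, connected, oriented cobordism $W$ from $S^3$ to $S^3$ with $b_1(W)=b_2^+(W)=0$. Let $F=F_1\sqcup\dots\sqcup F_k\subset W$ be a smooth cobordism between oriented links $L_0$ and $L_1$, with each component $F_i$ meeting both ends. The orientable components are assumed to be oriented compatibly with the links. We write $e(F)$ for the normal Euler number relative to Seifert surfaces of $L_0$ and $L_1$, and we put
\[R=\F[U_1,V_1,\dots,U_k,V_k]\big/\big(U_i-V_i\ :\ F_i\text{ is non-orientable}\big),\qquad\F=\Z/2.\]
Let $C(L_j;m)$ be the link Floer complex over $R$ in which $L_j\cap F_i$ carries $m_i$ pairs of basepoints, weighted by $U_i$ and $V_i$. It is a sum of shifted copies of the complex $C(L_j)$ with one pair on each link component. It has a grading $\delta$, and an Alexander grading $A_i$ for each orientable $F_i$. A \emph{local map} is a homogeneous $R$-linear chain map that becomes a quasi-isomorphism when the variables are inverted.

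\begin{teo}\label{teo:main}
Let $F\subset W$ be as above, and let $c\in H^2(W;\Z)$ satisfy
\begin{equation}\label{eq:c}
c\equiv w_2(W)+\PD[F]\pmod 2.
\end{equation}
For each orientable $F_i$ choose a sign $\epsilon_i$ and an integer $0\leq j_i\leq g(F_i)$. Let $m_i$ be at least the number of boundary circles of $F_i$ at either end, and larger than the number at the incoming end if $F_i$ is non-orientable. Then there is a local map $C(L_0;m)\to C(L_1;m)$ of degrees
\begin{equation}\label{eq:degrees}
\delta=\frac{c^2+b_2(W)+e(F)}4+\frac{\chi(F)}2,\qquad
A_i=\frac{\langle c,[F_i]\rangle}2-\epsilon_i\left(\frac{\chi(F_i)}2+2j_i\right).
\end{equation}
If every $F_i$ has exactly one boundary circle at each end, then there is also a local map $C(L_0)\to C(L_1)$ of these degrees.
\end{teo}

A class $c$ exists exactly when the mod $2$ class of $F$ has an integral lift. This is automatic if $F$ is orientable or $H_1(W;\Z)$ has odd order. Remark \ref{rem:sharp} shows that the condition cannot be dropped.

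To prove the theorem we cut $W$ along a copy of $\#^gS^1\times S^2$ which divides $F$ into two orientable pieces. The cut is arranged so that the two orientations disagree along a null-homologous sublink. We apply Zemke's maps on both sides and exchange the two kinds of basepoints on that sublink in between. The action of the first homology of the cut shows that the composition is local.

\begin{remark}
For orientable $F$ the theorem is essentially a consequence of \cite{ZFun,ZGr}, and for oriented knot cobordisms it is stated in \cite{ZGr}. The new case is that of surfaces with non-orientable components. It provides a map and a grading formula of the kind Fan asked for, for definite cobordisms. We do not claim that the map is independent of the choices made in its construction.
\end{remark}

When $F$ is a concordance all the degrees vanish, and we get the following form of \cite[Theorems 1.1 and 1.2]{Cavallo}. For knots the splitting is due to Hom \cite{Hom}, see also \cite{HH}. We obtain it by the argument used for connected complexes in \cite{HHL,Zhou}.

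\begin{teo}\label{teo:stable}
Let $L_0$ and $L_1$ be $n$-component links which are concordant in a rational homology cobordism from $S^3$ to $S^3$. Then there are splittings $C(L_j)\cong\mathcal M\oplus D_j$ of graded complexes over $\F[U_1,V_1,\dots,U_n,V_n]$, where $D_0$ and $D_1$ become acyclic when the variables are inverted.
\end{teo}

In Section \ref{sec:upsilon} we use a function $\Upsilon_L(t_1,\dots,t_k)$ which has one parameter for each component of the surface. For knots it is the invariant of \cite{OSSUps}. For an $n$-component link, $\Upsilon_L(1,\dots,1)=\upsilon_{\max}(L)+\frac{n-1}2$ in the notation of \cite{OSS,Cavallo}. From now on $\Z/2$-homology balls have boundary $S^3$, and surfaces in them are smooth and have no closed components.

\begin{teo}\label{teo:ball}
Let $L$ bound $F=F_1\sqcup\dots\sqcup F_k$ in a $\Z/2$-homology ball, where $F_i$ is connected with $n_i$ boundary circles. Let $t\in[0,2]^k$ have $t_i=1$ whenever $F_i$ is non-orientable or cannot be oriented compatibly with $L$. Then
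\[\left|\Upsilon_L(t)-\frac{e(F)}4-\frac{k-1}2-\sum_{i}\frac{(n_i-1)|1-t_i|}2\right|\leq\sum_{i}\frac{\min\{t_i,2-t_i\}}2\,b_1(F_i).\]
\end{teo}

For knots in definite manifolds we obtain an adjunction inequality.

\begin{cor}\label{cor:definite}
Let $X$ be a smooth, compact, negative definite four-manifold with $\partial X=S^3$ and $H_1(X;\Z/2)=0$. Let $F\subset X$ be a connected surface bounded by a knot $K$, and let $\ell$ be the number of vectors in a diagonal basis of the intersection form which meet $F$ an odd number of times. Then
\[e(F)+\ell\leq4\upsilon(K)+2b_1(F).\]
\end{cor}

This contains the inequality of \cite[Theorem 1.1]{OSS} for $X=D^4$, and that of \cite[Theorem 1.1]{ZGr} at $t=1$ for orientable $F$. When $K$ is the unknot it is the bound of Levine, Ruberman and Strle for closed surfaces \cite[Theorem 10.1]{LRS}.

Next we sharpen \cite[Theorem 1.10]{Cavallo}, which is the following statement for $D^4$ and without the subtracted term. Here $\sigma(L)$ is the signature, and $\eta(L)$ is the first Betti number of the double branched cover of $L$.

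\begin{teo}\label{teo:crosscap}
If an $n$-component link $L$ bounds a surface $F$ with $k$ components in a $\Z/2$-homology ball, then both
\[\left|\upsilon_{\max}(L)-\frac{\sigma(L)+k-n}2\right|\quad\text{and}\quad\left|\upsilon_{\min}(L)-\frac{\sigma(L)+2-k-n}2\right|\]
are at most $b_1(F)-\frac12|\eta(L)-k+1|$.
\end{teo}

Let $\gamma_4^{(k)}(L)$ be the least first Betti number of a surface in $D^4$ with $k$ components and boundary $L$, and let $T_{2,4}^*$ be the mirror of $T_{2,4}$.

\begin{cor}\label{cor:exact}
If $L$ is a connected sum of $k-1$ copies of $T_{2,4}^*$ and $r$ copies of $T_{3,4}$, then $\gamma_4^{(k)}(L)=r+k-1$. No $\Z/2$-homology ball contains a surface with $k$ components, boundary $L$ and smaller first Betti number.
\end{cor}

For these links \cite[Theorems 1.8 and 1.10]{Cavallo} give $\max\{k-1,\,r+\frac{k-1}2\}$. The case $k=2$ in $D^4$ is in \cite[Corollary 1.11]{Cavallo}.

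Our last result shows what is gained by keeping two variables on the orientable components.

\begin{teo}\label{teo:example}
There are a constant $\kappa$ and topologically slice two-component links $\mathcal L_r$, for $r\geq1$, with the following properties.
\begin{enumerate}
\item Both components of $\mathcal L_r$ are smoothly slice knots.
\item In $D^4$, the first component bounds a punctured Klein bottle with Euler number zero, and the second bounds a disk disjoint from it.
\item If the components bound disjoint surfaces $F_1$ and $F_2$ in a $\Z/2$-homology ball and $F_1$ is orientable, then $\frac14b_1(F_1)+b_1(F_2)\geq2r-\kappa$.
\end{enumerate}
\end{teo}

By (2), the unoriented inequalities of \cite{OSS,Cavallo} for $\mathcal L_r$ and its sublinks do not even exclude a punctured torus and a disk. The oriented inequalities for $\mathcal L_r$ do not apply in (3), because $F_2$ may be non-orientable.

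Section \ref{sec:floer} sets up the complexes and proves the facts that we need about cobordism maps and changes of orientation. Section \ref{sec:cob} contains the proofs of Theorems \ref{teo:main} and \ref{teo:stable}. The numerical bounds are derived in Section \ref{sec:upsilon}, and the links $\mathcal L_r$ are constructed in Section \ref{sec:example}.

\section{Link Floer homology}\label{sec:floer}
\subsection{Chain complexes and local maps}
Let $Y=\#^gS^1\times S^2$ with $g\geq0$, equipped with its torsion $\mathrm{Spin}^c$ structure. A \emph{based link} $\LL=(L,\w,\z)$ is an oriented link in $Y$ with alternating basepoints, at least one pair on each component. We color the components by $1,\dots,k$, using every color, and write $L^i$ for the sublink of color $i$. We fix a set $O$ of colors, called \emph{oriented}, and put
\[R=\F[U_1,V_1,\dots,U_k,V_k]/(U_i-V_i:i\notin O).\]
We always assume that $L$ and the $L^i$ with $i\in O$ are null-homologous.

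The complex $C(\LL)$ is the free $R$-module on the generators of an admissible Heegaard diagram. Its differential counts holomorphic disks, with the basepoints of $\w$ and $\z$ on $L^i$ weighted by $U_i$ and $V_i$ respectively \cite{OSLinks,ZFun}. We use the absolute gradings of \cite{ZGr}, namely $\delta=\frac12(\gr_\w+\gr_\z)$ and the Alexander gradings $A_i$ for $i\in O$. The differential and all the variables have $\delta$-degree $-1$, and $A_i(V_i)=1=-A_i(U_i)$. For an $n$-component link in $S^3$ with $n$ pairs of basepoints, $\delta$ exceeds the grading used in \cite{OSS,Cavallo} by $\frac{n-1}2$.

An additional pair of basepoints of color $i$ tensors the complex with a two-dimensional vector space $E_i$, by the quasi-stabilization formula \cite[Section 4]{ZFun}. Both generators of $E_i$ have $\delta=0$, and they have $A_i=\pm\frac12$ if $i\in O$. So, if $L\subset S^3$ has $n_i$ components of color $i$, then
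\begin{equation}\label{eq:stab}
C(L;m)\simeq C(L)\otimes\bigotimes_iE_i^{\otimes(m_i-n_i)}.
\end{equation}

Let $R^\infty$ be obtained from $R$ by inverting the variables. A bar denotes the result of setting all the variables equal to $1$, and $\ov H$ is the homology of $\ov C$. Notice that the differential of $\ov C$ does not involve the basepoints.

\begin{lemma}\label{lem:local}
Let $\LL_0$ and $\LL_1$ be based links in $S^3$.
\begin{enumerate}
\item A homogeneous chain map $f:C(\LL_0)\to C(\LL_1)$ is local if and only if $\ov f$ is a quasi-isomorphism.
\item Suppose that both links have exactly one pair of basepoints of each color. Then every local map $C(\LL_0)^{\oplus p}\to C(\LL_1)^{\oplus p}$, with $p\geq1$, has a matrix entry which is local.
\end{enumerate}
\end{lemma}
\begin{proof}
First give each of the $n$ components of a link one pair of basepoints and its own two variables, and invert the variables. Rescale each generator by a monomial in the $V_j$ so that all the generators have the same Alexander multi-grading. The result is the complex of $(S^3,\w)$ in the variables $U_jV_j$. By \cite{OSLinks} it is homotopy equivalent to the Koszul complex on the elements $U_jV_j-U_1V_1$, for $2\leq j\leq n$. This description survives the base change to $R^\infty$.

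Together with \eqref{eq:stab}, it shows that $H_*(C(\LL)\otimes R^\infty)$ is always a module over
\[T=R^\infty/(U_iV_i-U_jV_j:1\leq i,j\leq k).\]
Under the hypothesis of (2) the Koszul sequence is regular, so this homology is free of rank one over $T$.

Let $\m\subset R^\infty$ be generated by all the $U_iV_i-U_jV_j$ and by the $U_i-U_j$ with $i,j\notin O$. Its image in $T$ is nilpotent because the characteristic is two. The quotient $R^\infty/\m$ is a Laurent polynomial ring in which distinct monomials have distinct degrees.

For (1), let $D$ be the cone of $f$ over $R^\infty$. If $D$ is acyclic then it is contractible, since $R^\infty$ has finite global dimension; hence $\ov D$ is acyclic. Conversely, suppose that $\ov D$ is acyclic. By homogeneity, the matrix of the differential of $D/\m D$ is obtained from that of $\ov D$ by multiplying rows and columns by monomials. The two matrices therefore have the same rank over every residue field, and $D/\mathfrak nD$ is acyclic for each maximal ideal $\mathfrak n\supset\m$. If $h$ lifts a contraction of $D/\mathfrak nD$, then $\partial h+h\partial$ is a null-homotopic automorphism of the localization $D_{\mathfrak n}$. Thus $H_*(D)_{\mathfrak n}=0$. A power of $\m$ annihilates $H_*(D)$, so $H_*(D)=0$.

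In (2), the map induces an invertible matrix over $T$ with homogeneous entries. Some entry does not lie in $\m T$. It is a monomial modulo the nilpotent ideal $\m T$, hence a unit.
\end{proof}

\subsection{Maps induced by oriented cobordisms}
Let $X$ be a connected cobordism between connected three-manifolds with sets of basepoints $\w_0$ and $\w_1$. A \emph{path system} $\cP$ is a family of disjoint arcs in $X$ which match $\w_0$ bijectively with $\w_1$. For $\s\in\mathrm{Spin}^c(X)$, let $Z_{X,\cP}$ be the associated graph cobordism map of \cite{ZGraph} on $CF^-$. We use the following facts from that paper.
\begin{enumerate}
\item[(G1)] Up to homotopy, the graph cobordism maps are invariant under isotopy of the graph and satisfy the $\mathrm{Spin}^c$ composition law. Different components of the graph may be given different variables. A single path gives the map of Ozsv\'ath and Szab\'o.
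\item[(G2)] In a cylinder, a short arc from an interior point to a new outgoing basepoint $w$ induces the free stabilization $S_w^+$. The stabilized complex is the cone of $U_w-U_{w'}$, for an old basepoint $w'$, and $S^+_w$ is the inclusion of the target.
\item[(G3)] A closed curve $\gamma$ defines an endomorphism $a_\gamma$, which counts disks weighted by the intersection number of their $\alpha$-boundary with $\gamma$. Up to homotopy it depends only on the class of $\gamma$ in $H_1/\mathrm{Tors}$, and it commutes with the maps of handles attached away from $\gamma$.
\end{enumerate}

Now let $\Sigma\subset X$ be an oriented colored cobordism between based links, and let $\cP\subset\Sigma$ be a path system for the $\w$-basepoints. Such a system exists as soon as each component of $\Sigma$ has equally many incoming and outgoing basepoints. Indeed, one can take immersed arcs, resolve their crossings according to the orientations, and discard closed curves. We write $\widehat\Sigma$ and $\widehat\Sigma_i$ for the homology classes obtained by capping off $\Sigma$ and its part $\Sigma_i$ of color $i\in O$ with Seifert surfaces.

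\begin{teo}[Zemke]\label{teo:zemke}
Suppose that $\s$ is torsion on $\partial X$, and put $c=c_1(\s)-\PD[\widehat\Sigma]$. There is a chain map $Z_\Sigma:C(\LL_0)\to C(\LL_1)$ with $\ov Z_\Sigma\simeq\ov Z_{X,\cP}$, whose degrees are
\[\delta=\frac{c^2+\widehat\Sigma^2-2\chi(X)-3\sigma(X)}4+\frac{\chi(\Sigma)}2,\qquad A_i=\frac{\langle c,\widehat\Sigma_i\rangle-\chi(\Sigma_i)}2.\]
\end{teo}

This is \cite[Theorems A and C]{ZFun} for the decoration in which $\Sigma_\w$ is a neighborhood of $\cP$. The degrees come from \cite[Theorem 1.4]{ZGr} and its multi-graded version in \cite[Section 2]{ZGr}, with all the colors outside $O$ grouped under one index. To put them in the form above, use $\chi(\Sigma_\w)=|\cP|$ and $\chi(\Sigma_\z)=\chi(\Sigma)+|\cP|$, which also hold color by color, and
\[c_1(\s)^2+c_1(\s-\PD[\widehat\Sigma])^2=2c^2+2\widehat\Sigma^2.\]

\begin{lemma}\label{lem:paths}
If $W$ is a definite cobordism, then $\ov Z_{W,\cP}$ is a quasi-isomorphism for every path system $\cP$ and every $\s$.
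\end{lemma}
\begin{proof}
Give the arcs $p_1,\dots,p_q$ of $\cP$ distinct variables. At each end let $S^+$ be the composition of the free stabilizations at the endpoints of $p_2,\dots,p_q$. The homology of the $q$-pointed complex of $S^3$ is $\F[U]$, with all the variables acting as $U$. It is generated by the image under $S^+$ of the generator of $HF^-(S^3)$.

In the graph which represents $Z_{W,\cP}\circ S^+$, each of $p_2,\dots,p_q$ has a free end and can be shrunk along itself into the outgoing collar. Hence $Z_{W,\cP}\circ S^+\simeq S^+\circ Z_{W,p_1}$. The map $Z_{W,p_1}$ is an isomorphism on $HF^\infty$ by \cite[proof of Theorem 9.6]{OSAbs}. So the cone of $Z_{W,\cP}$ is acyclic, and therefore contractible, once the variables are inverted. It remains contractible when they are set equal to $1$.
\end{proof}

A \emph{cut} of a definite cobordism is a decomposition $W=N\cup_YX$, where $N$ is a collar of the incoming end with $1$-handles attached. Thus $Y=\#^gS^1\times S^2$ for some $g$, and $H_1(Y)\cong H_1(N)$. For a diagram of $Y$ we put
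\[\mathcal Q=\ov H(Y)\Big/\sum_\gamma a_\gamma\,\ov H(Y).\]
Like $\ov C$, the maps $a_\gamma$ on it are defined without reference to the basepoints.

\begin{lemma}\label{lem:coinv}
Let $W=N\cup_YX$ be a cut and let $\s\in\mathrm{Spin}^c(W)$.
\begin{enumerate}
\item For every path system $\cP'$ in $N$, the map $\ov Z_{N,\cP'}$ induces an isomorphism $\ov H(S^3)\to\mathcal Q$.
\item For every path system $\cP''$ in $X$, the map $\ov Z_{X,\cP''}$ descends to an isomorphism $\mathcal Q\to\ov H(S^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q$ be the number of arcs. In a standard diagram $\ov H(Y)=\Lambda^*H^1(Y;\F)\otimes\F^{2^{q-1}}$, and $a_\gamma$ acts by contraction on the first factor. Hence $\mathcal Q$ and $\ov H(S^3)$ both have dimension $2^{q-1}$.

We claim that $Z_{X,\cP''}\circ a_\gamma\simeq0$. Decompose $X$ into handles of index $1$, $2$ and $3$. Since $b_1(W)=0$, we can select $2$-handles whose attaching circles form a basis for the rational first homology of the union of $N$ and the $1$-handles. Let $X_1\subset X$ consist of the $1$-handles and the selected $2$-handles. Then $N\cup X_1$ has the rational homology of $S^3$, so its outgoing end $Y_1$ is a rational homology sphere.

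The group $\pi_1(Y_1)$ surjects onto $\pi_1(X_1)$ and onto $\pi_1(X)$. We may therefore isotope $\cP''$ to be vertical in $X_1$ and to cross $Y_1$ once along each arc. As $H^1(Y_1;\Z)=0$, the composition law has a single term, and $Z_{X,\cP''}$ factors through the handle map $Z_{X_1}$. Choosing $\gamma$ away from the handles, we get $Z_{X_1}a_\gamma\simeq a_\gamma Z_{X_1}\simeq0$, because $\gamma$ is torsion in $Y_1$. This proves the claim.

Given either $\cP'$ or $\cP''$, choose the other so that they form a path system in $W$. The restriction $H^1(N)\to H^1(Y)$ is onto, so the composition law along $Y$ also has a single term. By Lemma \ref{lem:paths} the composition $\ov H(S^3)\to\mathcal Q\to\ov H(S^3)$ is an isomorphism. The three spaces have the same dimension, so both maps are isomorphisms.
\end{proof}

\subsection{Reversing a sublink}
For links in $S^3$ the next lemma is well known. We need it in $\#^gS^1\times S^2$.

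\begin{lemma}\label{lem:reverse}
Let $\JJ$ be a based link in $Y$. Let $\Gamma\subset J$ be a null-homologous sublink which, for each $i\in O$, either contains $J^i$ or is disjoint from it. Let $\JJ'$ be obtained by reversing $\Gamma$ and exchanging the $\w$- and $\z$-basepoints on it. Then the identity on generators is an isomorphism $\rho:C(\JJ)\to C(\JJ')$ which exchanges $U_i$ with $V_i$ when $J^i\subset\Gamma$. It changes the sign of $A_i$ when $J^i\subset\Gamma$, preserves the other $A_i$, and raises $\delta$ by $\lk(\Gamma,J\setminus\Gamma)$.
\end{lemma}
\begin{proof}
Relabelling the basepoints turns a diagram for $\JJ$ into one for $\JJ'$. Call the new basepoints $\w'$ and $\z'$. Since $[\Gamma]=0$, the sets $\w$ and $\w'$ assign the same $\mathrm{Spin}^c$ structure to each generator and the same total multiplicity to each periodic domain. So the two complexes have the same generators and admissibility conditions, and they count the same disks.

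For a disk $\phi$ from $x$ to $y$ we have $\delta(x)-\delta(y)=\mu(\phi)-n_\w(\phi)-n_\z(\phi)$. Moreover, $A_i(x)-A_i(y)$ is the contribution of color $i$ to $n_\z(\phi)-n_\w(\phi)$. Thus the assertions about gradings hold up to additive constants, which we now determine.

In $S^3$, by \eqref{eq:stab} we may take one pair of basepoints on each component. The constants for the $A_i$ vanish because the Alexander gradings are normalized symmetrically. The constant for $\delta$ is $\frac12(\sigma(J')-\sigma(J))=\lk(\Gamma,J\setminus\Gamma)$, by \cite[Proposition 7.1]{OSS}; compare \cite[Section 5]{Cavallo}.

In general, let $X_0$ be the cobordism from $Y$ to $S^3$ given by $g$ standard $2$-handles attached away from $J$. The product surface $J\times I$ ends in a link $J_0\subset S^3$. The group $H_2(X_0)$ comes from $H_2(Y)$, so the intersection form of $X_0$ vanishes. In particular $\lk(\Gamma,J\setminus\Gamma)$ has the same value at both ends. Exactly one $\mathrm{Spin}^c$ structure on $X_0$ is torsion on $Y$, and it has $c_1=0$.

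By definition $Z_{J\times I}$ counts triangles in a Heegaard triple. Relabelling the basepoints gives a triple for $J'\times I$. Its distinguished top generator is the same, since in the diagram formed by the two sets of $\beta$-curves each $\w$-basepoint shares a region with the adjacent $\z$-basepoint. Hence $Z_{J'\times I}\circ\rho=\rho\circ Z_{J\times I}$. By Theorem \ref{teo:zemke} both triangle maps have degrees $\delta=-g/2$ and $A_i=0$. They are not null-homotopic, by Lemma \ref{lem:coinv}(2) for $W=S^3\times I$. So the constants for $J$ equal those for $J_0$.
\end{proof}

\section{Cobordisms}\label{sec:cob}
\subsection{The Euler number}
Let $F$ be any cobordism from $L_0$ to $L_1$, where the links are oriented and null-homologous. For a framing $\varphi$ of $\partial F$, let $e(F,\varphi)$ be the relative normal Euler number and let $L_j^\varphi$ be the push-off of $L_j$. The integer
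\[e(F)=e(F,\varphi)+\lk(L_0,L_0^\varphi)-\lk(L_1,L_1^\varphi)\]
does not depend on $\varphi$. For surfaces in $D^4$ it is the number $\ov e$ of \cite{GL,Cavallo}. The following properties are immediate from the formula.
\begin{enumerate}
\item[(E1)] It is additive under composition of cobordisms.
\item[(E2)] If $F$ is oriented compatibly with its ends, then $e(F)=\widehat F^2$.
\item[(E3)] In the setting of Lemma \ref{lem:reverse}, the product $J\times I$, viewed as a cobordism from $J$ to $J'$, has $e=4\lk(\Gamma,J\setminus\Gamma)$.
\end{enumerate}
So the $\delta$-degree of $\rho$ is a quarter of the Euler number of this product.

\subsection{Cutting a cobordism into orientable pieces}
Let $F\subset W$ be as in the introduction. We give $F_i$ the color $i$, and take $O$ to be the set of colors of the orientable components.

\begin{prop}\label{prop:cut}
Suppose that the mod $2$ class of $F$ has an integral lift, and that each non-orientable $F_i$ has an even number of crosscaps. Fix a component $K_i$ of $L_0$ in each $F_i$, and integers $0\leq j_i\leq g(F_i)$ for $i\in O$. Then there is a cut $W=N\cup_YX$, transverse to $F$, for which $F'=F\cap N$ and $F''=F\cap X$ have the following properties.
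\begin{enumerate}
\item Each component of $F'$ contains exactly one component of $L_0$. The one containing $K_i$ has genus $j_i$ and two boundary circles if $i\in O$, and is a pair of pants if $i\notin O$. The others are annuli.
\item Each $F_i''=F_i\cap X$ is connected.
\item For $i\notin O$, the pair of pants has a boundary circle $\gamma_i\subset Y$ such that $F_i\setminus\gamma_i$ is orientable. These surfaces can be oriented so that $\Gamma_0=\bigcup_{i\notin O}\gamma_i$, with the boundary orientation, is null-homologous in $Y$.
\end{enumerate}
\end{prop}
\begin{proof}
For $i\notin O$, the parity assumption gives a two-sided curve $\gamma_i\subset F_i$ whose complement is connected and orientable. Orient this complement. Because $F_i$ is non-orientable, its two sides induce the same orientation on $\gamma_i$. In this way $F$ becomes an integral chain whose boundary modulo $\partial W$ is $2\Gamma_0$. So $\Gamma_0$ represents the Bockstein of $[F]\in H_2(W,\partial W;\Z/2)$, which vanishes by hypothesis. Since $H_1(W)$ injects into $H_1(W,\partial W)$, there is a connected, oriented, embedded surface $S$ in the interior of $W$ with $\partial S=\Gamma_0$. If $F$ is orientable we take $S=\emptyset$.

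By general position, $S$ is not tangent to $F$ along $\Gamma_0$, and its interior meets $F$ transversely in finitely many points. A thin regular neighborhood $\nu(S)$ meets $F$ in annuli around the $\gamma_i$ and small disks around these points. It is a disk bundle over a surface with boundary, hence a four-ball with $1$-handles attached.

Choose a thin collar of the incoming end, and disjoint arcs in $F$ whose interiors avoid the collar and $\nu(S)$, as follows.
\begin{itemize}
\item For $i\notin O$, take one arc from the collar of $K_i$ to the annulus around $\gamma_i$.
\item For $i\in O$, take $2j_i$ arcs with ends on the collar of $K_i$, which together with it span a subsurface of genus $j_i$ with two boundary circles.
\item The complement in each $F_i$ of everything chosen so far is connected. In it, take one arc from each small disk to the collar.
\end{itemize}
Let $N$ be the union of the collar, $\nu(S)$ and thin neighborhoods of the arcs. The $0$-handle of $\nu(S)$ cancels against one of the arcs, so $N$ defines a cut. The small disks and their arcs do not change the topology of $F'$ or $F''$, and (1) and (2) follow.

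Finally, replace $\gamma_i$ by the boundary circle of its annulus which is not met by the arc. Then $\Gamma_0$ lies in $Y$ and is null-homologous in $N\supset\nu(S)$. Since $H_1(Y)\cong H_1(N)$, this proves (3).
\end{proof}

\subsection{Construction of the local map}
\begin{proof}[Proof of Theorem \ref{teo:main}]
If a non-orientable component has an odd number of crosscaps, take its connected sum with a standard $\mathbb{RP}^2$ of Euler number $+2$ in a small ball. This changes neither the mod $2$ class of $F$ nor $\frac14e(F)+\frac12\chi(F)$. As $w_2(W)$ has an integral lift, so does $[F]$ by \eqref{eq:c}. We can therefore apply Proposition \ref{prop:cut}. Put $J=F\cap Y$.

\emph{Orientations.} For $i\notin O$, orient $F_i'$ and $F_i''$ by the orientation of $F_i\setminus\gamma_i$. For $i\in O$, give $F_i''$ the orientation of $F_i$ multiplied by $\epsilon_i$, and give $F_i'$ the orientation multiplied by $-\epsilon_i$. Now $F'$ is an oriented cobordism from a link $L_0'$ to $J$, and $F''$ is one from $J'$ to $L_1'$. Here $L_0'$, $J'$ and $L_1'$ are reorientations of $L_0$, $J$ and $L_1$. The links $J$ and $J'$ differ exactly along
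\[\Gamma=\Gamma_0\cup\bigcup_{i\in O}J^i.\]
Each $J^i$ is homologous in $N$ to a link in $S^3$, so it is null-homologous in $Y$. Hence $J$ and $\Gamma$ satisfy the hypotheses of Lemma \ref{lem:reverse}.

\emph{Basepoints.} Put $m_i$ pairs of color $i$ on each of $L_0$ and $L_1$, with the extra pairs of $L_0$ on $K_i$. For $i\notin O$ the knot $K_i$ then has at least two pairs. So we can base $J$ in such a way that each component of $F'$ has equally many incoming and outgoing basepoints. The same then holds for $F''$, since each $F_i''$ is connected. Choose path systems on $F'$ and $F''$.

\emph{The $\mathrm{Spin}^c$ structure.} Since $H_2(N;\Z/2)=0$, the class $\widehat{F''}\in H_2(W;\Z)$ reduces to $[F]$ modulo $2$. By \eqref{eq:c} the class $c+\PD[\widehat{F''}]$ is characteristic, so it equals $c_1(\s)$ for some $\s\in\mathrm{Spin}^c(W)$. The restriction of $\s$ to $Y$ is torsion because $H^2(N)=0$.

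\emph{The map.} Let $f$ be the composition
\[C(\LL_0)\xrightarrow{\ \rho\ }C(\LL_0')\xrightarrow{Z_{F'}}C(\JJ)\xrightarrow{\ \rho\ }C(\JJ')\xrightarrow{Z_{F''}}C(\LL_1')\xrightarrow{\ \rho\ }C(\LL_1).\]
Each oriented color is reversed exactly twice, so $f$ is $R$-linear and homogeneous.

When the variables are set equal to $1$, each $\rho$ becomes the identity. The middle one also identifies the maps $a_\gamma$, so $\JJ$ and $\JJ'$ have the same quotient $\mathcal Q$. Apply Lemma \ref{lem:coinv}(1) with the $\w$-basepoints of $\JJ$, and Lemma \ref{lem:coinv}(2) with those of $\JJ'$. We find that $\ov f$ induces a composition of two isomorphisms $\ov H(S^3)\to\mathcal Q\to\ov H(S^3)$. By Lemma \ref{lem:local}(1), $f$ is local.

\emph{The degrees.} The class called $c$ in Theorem \ref{teo:zemke} is zero for $F'$, and it is $c|_X$ for $F''$. We have $(c|_X)^2=c^2$ because $H_2(X)\to H_2(W)$ is onto. By (E1)--(E3), the self-intersection terms of the two cobordism maps and the shifts of the three maps $\rho$ add up to $\frac14e(F)$. Signatures and Euler characteristics are additive, and $-2\chi(W)-3\sigma(W)=b_2(W)$. This gives the formula for $\delta$.

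For $i\in O$ we have $\chi(F_i')=-2j_i$ and $\chi(F_i'')=\chi(F_i)+2j_i$. Also $\widehat{F_i''}=\epsilon_i[F_i]$ in $H_2(W)\cong H_2(W,\partial W)$. Taking into account the sign changes in Lemma \ref{lem:reverse}, the $A_i$-degree of $f$ is
\[-\epsilon_ij_i+\epsilon_i\,\frac{\langle c,\epsilon_i[F_i]\rangle-\chi(F_i)-2j_i}2,\]
which agrees with \eqref{eq:degrees}.

For the last assertion take $m_i=1$ for $i\in O$ and $m_i=2$ otherwise. By \eqref{eq:stab}, $C(L_j;m)$ is a sum of $2^{k-|O|}$ unshifted copies of $C(L_j)$. Lemma \ref{lem:local}(2) gives a local entry of $f$, and it has the same degrees as $f$.
\end{proof}

\begin{remark}\label{rem:sharp}
For every $e\in\Z$ there is a disk bundle over $\mathbb{RP}^2$ with oriented total space and Euler number $e$. It is a rational homology ball, so its double is a rational homology sphere. Remove two small balls centered on the zero section. We get a definite cobordism with $b_2=0$, which contains a cobordism between unknots with $\chi=-1$ and Euler number $e$. For $e>2$ there is no local map $\F[U]\to\F[U]$ of degree $\frac e4-\frac12$. So the theorem fails for surfaces whose class has no integral lift.
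\end{remark}

\subsection{Concordance and stable equivalence}
\begin{proof}[Proof of Theorem \ref{teo:stable}]
Apply Theorem \ref{teo:main} to the concordance and to its reverse in $-W$. The class $c$ is torsion, so we get local maps $f:C(L_0)\to C(L_1)$ and $g:C(L_1)\to C(L_0)$ of degree zero. Each complex has only finitely many endomorphisms of degree zero. Hence $p_0=(gf)^s$ and $p_1=(fg)^s$ are both idempotent for some $s\geq1$.

The map $f$ restricts to an isomorphism from $\mathcal M=\operatorname{im}p_0$ to $\operatorname{im}p_1$, with inverse $g(fg)^{s-1}$. On homology over $R^\infty$ each $p_j$ is an invertible idempotent, hence the identity. So $D_j=\ker p_j$ is acyclic over $R^\infty$.
\end{proof}

To recover \cite[Theorem 1.2]{Cavallo}, set $U_i=U$ and $V_i=V$, invert both variables, and keep the part of total Alexander grading zero. This is $cCFL^\infty$, filtered by the powers of $U$ and $V$, and the common summand $\mathcal M$ carries all of its homology.

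\section{Upsilon-type invariants}\label{sec:upsilon}
\subsection{Definition and the cobordism inequality}
Let $\LL$ be a based link in $S^3$ with $q$ pairs of basepoints. For $t\in[0,2]^k$, with $t_i=1$ when $i\notin O$, put
\[\gr_t=\delta+\sum_{i\in O}(1-t_i)A_i.\]
Then $U_i$ and $V_i$ have the non-positive degrees $t_i-2$ and $-t_i$. Let $G_d\subset\ov H(\LL)$ consist of the classes represented by sums of generators with $\gr_t\geq d$. We define
\[\Upsilon^j_\LL(t)=\max\{d:\dim G_d\geq j\},\qquad1\leq j\leq2^{q-1}.\]
A local map of $\gr_t$-degree $D$ sends $G_d$ injectively into $G_{d+D}$. In particular, these numbers depend only on the graded homotopy type of $C(\LL)$. They depend on the coloring only through the value $t_i$ assigned to each link component.

For rational $t$ there is an equivalent description. Substitute $U_i=v^{2-t_i}$ and $V_i=v^{t_i}$, to obtain a graded complex over a polynomial ring in a root of $v$. The part of degree $d$ of its homology modulo torsion is $G_d$, so the $\Upsilon^j$ are the degrees of a homogeneous basis. Up to normalization they are thus a special case of the invariants of Alishahi \cite{Alishahi}.

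We write $\Upsilon_L(t)$ for the largest value $\Upsilon^1_\LL(t)$ when each of the $n$ components has one pair of basepoints. In that case the $\Upsilon^j_\LL(1,\dots,1)$ form the $\upsilon$-set of \cite{OSS}, shifted by $\frac{n-1}2$. By \eqref{eq:stab}, each extra pair of color $i$ raises the largest value by $\frac12|1-t_i|$ and lowers the smallest by the same amount. For the $k$-component unlink the largest and smallest values are $\pm\frac{k-1}2$, for all $t$.

\begin{prop}\label{prop:ineq}
Let $F$, $W$, $c$ and $m$ be as in Theorem \ref{teo:main}, and let $t_i=1$ for the non-orientable $F_i$. Then for every $j$
\[\Upsilon^j_{\LL_1}(t)-\Upsilon^j_{\LL_0}(t)\geq\frac{c^2+b_2(W)+e(F)}4+\sum_{i\in O}\frac{1-t_i}2\langle c,[F_i]\rangle+\sum_i\frac{\min\{t_i,2-t_i\}}2\chi(F_i).\]
\end{prop}
\begin{proof}
Take $j_i=0$, and choose $\epsilon_i$ with $\epsilon_i(1-t_i)=|1-t_i|$. By \eqref{eq:degrees} the right-hand side is the $\gr_t$-degree of the local map.
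\end{proof}

Reversing a link component with $t_i=1$ changes both sides by the same amount, by Lemma \ref{lem:reverse} and (E3). So the inequality needs no compatibility of orientations on the components with $t_i=1$.

\begin{proof}[Proof of Theorem \ref{teo:ball}]
Remove a thin neighborhood of an arc that meets each $F_i$ once. This leaves a cobordism from the $k$-component unlink to $L$, with Euler number $e(F)$, whose components have Euler characteristics $-b_1(F_i)$. The ambient cobordism $W$ has $b_2=0$ and first homology of odd order, so a class $c$ exists and is torsion.

Apply Proposition \ref{prop:ineq} with $j=1$ and large $m$, both to this surface and to its reverse in $-W$, which has Euler number $-e(F)$. The theorem follows, because the largest values at the two ends are
\[\frac{k-1}2+\sum_i\frac{(m_i-1)|1-t_i|}2\qquad\text{and}\qquad\Upsilon_L(t)+\sum_i\frac{(m_i-n_i)|1-t_i|}2.\qedhere\]
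\end{proof}

At $t=(1,\dots,1)$ the same argument, applied to the largest and to the smallest value, gives
\begin{equation}\label{eq:ups}
\left|\upsilon_{\max}(L)+\frac{n-k}2-\frac{e(F)}4\right|\leq\frac{b_1(F)}2,\qquad
\left|\upsilon_{\min}(L)+\frac{n+k-2}2-\frac{e(F)}4\right|\leq\frac{b_1(F)}2.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:definite}]
A diagonal basis exists by Donaldson's theorem \cite{Donaldson}. Let $c$ take the value $0$ on the $\ell$ basis vectors that meet $F$ an odd number of times, and the value $1$ on the others. Since $H_1(X;\Z/2)=0$, it satisfies \eqref{eq:c}, and $c^2+b_2(X)=\ell$. Remove a small ball centered on $F$ and apply Proposition \ref{prop:ineq} with $t=1$.
\end{proof}

\subsection{Bounds for the crosscap number}
We need the Gordon--Litherland inequality \cite{GL} with the nullity term of the Murasugi--Tristram inequality. The argument is classical, compare \cite{KT}, and we include it to cover homology balls.

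\begin{lemma}\label{lem:sig}
In the setting of Theorem \ref{teo:crosscap} we have $\left|\sigma(L)-\frac12e(F)\right|\leq b_1(F)-|\eta(L)-k+1|$.
\end{lemma}
\begin{proof}
Let $B$ be the homology ball and let $M$ be its double cover branched along $F$. Cap off $(B,F)$ with a pushed-in Seifert surface in $D^4$. The $G$-signature theorem then gives $\sigma(M)=\sigma(L)-\frac12e(F)$.

The Smith sequence \cite{LW} gives $\widetilde H_i(M;\Z/2)\cong H_i(B,F;\Z/2)\cong\widetilde H_{i-1}(F;\Z/2)$. Hence $\beta=b_1(M)$ is at most $k-1$, and $b_3(M)=0$. From $\chi(M)=2-\chi(F)$ we get $b_2(M)=b_1(F)-(k-1)+\beta$.

Since $b_3(M)=0$, the map $H_1(\partial M;\Q)\to H_1(M;\Q)$ is onto. So $\beta\leq\eta(L)$, and the intersection form of $M$ has nullity $\eta(L)-\beta$. Therefore
\[|\sigma(M)|\leq b_1(F)-(k-1)-\eta(L)+2\beta.\]
The lemma follows from $\beta\leq\min\{k-1,\eta(L)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:crosscap}]
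Add half of the inequality of Lemma \ref{lem:sig} to each inequality in \eqref{eq:ups}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
We use the following facts from \cite{OSS} and \cite[Section 5]{Cavallo}. The link $T_{2,4}^*$ has $\upsilon$-set $\{1,1\}$ and signature $3$, and in $D^4$ it bounds a disk and a disjoint M\"obius band. The knot $T_{3,4}$ has $\upsilon=-2$ and signature $-6$, and it bounds a M\"obius band. Boundary connected sums give a surface with $k$ components and $b_1=r+k-1$.

The link $L$ has $k$ components and non-zero determinant, so $\eta(L)=0$. By the K\"unneth formula $\upsilon_{\min}(L)=k-1-2r$, while $\sigma(L)=3(k-1)-6r$. The second bound in Theorem \ref{teo:crosscap} reads $r+\frac{k-1}2\leq b_1(F)-\frac{k-1}2$.
\end{proof}

\section{Surfaces with one orientable component}\label{sec:example}
\subsection{A satellite on which $\Upsilon$ is bounded}
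Let $K$ be a knot and $p$ an integer. Take two parallel copies of $K$ with linking number $p$, and replace the first by its $(2,2p+1)$-cable. We call this link $P_p(K)$, and give the cable color $1$ and the other component color $2$. It is the closure of the product of the zero-framed three-strand cable of the long knot $K$ with the braid $\sigma_1\Delta^{2p}$, where $\Delta^2$ is the full twist.

In this section $u(L)=\Upsilon_L(\frac12,1)$, the unknot is $\bigcirc$, and $-K$ is the concordance inverse of $K$. We write $x\approx y$ when $|x-y|$ is bounded by a universal constant.

The weights $\frac12,\frac12,1$ of the three strands add up to $2$, and $\Upsilon_K(2)=0$. Litherland's formula for the signatures of satellites \cite{Litherland} therefore suggests that $u(P_0(K))$ hardly depends on $K$. To prove this we use two properties of $u$.
\begin{enumerate}
\item[(U1)] For a split union, $u(L\sqcup L')=u(L)+u(L')+\frac12$. This follows from the K\"unneth formula \cite[Theorem 11.1]{OSLinks}, since $L\sqcup L'$ is a connected sum of $L$, a two-component unlink and $L'$.
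\item[(U2)] An oriented band move between strands of the same color changes $u$ by a bounded amount. This follows from Proposition \ref{prop:ineq} in $S^3\times I$, applied in both directions.
\end{enumerate}

Three such bands turn the split union of the closures of two three-strand tangles into the closure of their product. A fourth band removes a factor $\sigma_1$. Hence
\begin{equation}\label{eq:add}
u(P_p(K))+u(P_{p'}(K'))\approx u(P_{p+p'}(K\#K')).
\end{equation}

\begin{lemma}\label{lem:lower}
For every knot $K$ there is a $p\geq1$ with $u(P_p(K))\geq\frac12-2p$.
\end{lemma}
\begin{proof}
A crossing change of either sign can be realized by a right-handed full twist on two strands. So there is an annulus from $\bigcirc$ to $K$ in some $W=(S^3\times I)\#^b\,\ov{\mathbb{CP}}^2$. Write its class as $\xi=\sum x_le_l$ in the standard basis. After one more twist on a single strand, we may assume that $p=\sum x_l^2$ is positive.

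The normal bundle of the annulus has a trivialization which restricts to the framing $0$ on $\bigcirc$ and the framing $p$ on $K$. Taking satellites gives disjoint annuli from the unlink $P_0(\bigcirc)$ to $P_p(K)$, in the classes $2\xi$ and $\xi$. Their total Euler number is $-9p$. The class $c$ with $\langle c,e_l\rangle=x_l+1$ satisfies \eqref{eq:c}, and Proposition \ref{prop:ineq} gives
\[u(P_p(K))-\frac12\geq\sum_l\left(\frac{-(x_l+1)^2+1-9x_l^2}4+\frac{x_l(x_l+1)}2\right)=-2p.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:upper}
For every $p\geq1$ we have $u(P_p(\bigcirc))\leq\frac92-2p$.
\end{lemma}
\begin{proof}
Put $L=P_p(\bigcirc)$ and work over $\F[U_1,V_1,U_2,V_2]$. The components are $K_1=T_{2,2p+1}$ and an unknot, and their linking number is $2p$. Setting $V_2=1$ leaves the complex of $K_1$ with an extra free basepoint, and with its Alexander grading raised by half the linking number \cite[Section 7]{OSLinks}. Hence
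\[\Upsilon_L(t_1,0)=\Upsilon_{K_1}(t_1)-pt_1+\tfrac12,\]
and similarly with the components exchanged. Since $\Upsilon_{K_1}(1)=-p$, we get $\Upsilon_L(1,0)=\Upsilon_L(0,2)=\frac12-2p$.

Now $L$ is the link of the singularity $(y^2-x^{2p+1})(y-x^p)=0$, so it is an L-space link \cite{GN}. By the large surgery theorem \cite{MO}, in each Alexander multi-grading $H_*(C(L))$ is free of rank one over $\F[U_1V_1]$. Thus a non-zero homogeneous class $h$ stays non-zero over $R^\infty$. There it is a monomial multiple of the Koszul generator from the proof of Lemma \ref{lem:local}, so its image in $\ov H$ is non-zero. It follows that $\gr_t(h)\leq\Upsilon_L(t)$ for all $t$. As $\gr_t$ is affine in $t$,
\[\gr_{(1/2,1)}(h)=\tfrac12\gr_{(1,0)}(h)+\tfrac12\gr_{(0,2)}(h)\leq\tfrac12-2p.\]

Set the four variables equal to zero one at a time. The differential has degree $-1$ and the variables have non-positive degree. By the long exact sequence, each step therefore raises the top $\gr_{(1/2,1)}$-degree of the homology by at most $1$. So $\widehat{HFL}(L)$ is supported in degrees at most $\frac92-2p$. Finally, $C(L)$ is homotopy equivalent to a free complex generated by $\widehat{HFL}(L)$, and $u(L)$ is at most the largest degree of a generator.
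\end{proof}

\begin{prop}\label{prop:bounded}
We have $u(P_0(K))\approx0$ for all knots $K$.
\end{prop}
\begin{proof}
Take $p$ from Lemma \ref{lem:lower}. By \eqref{eq:add} and the two lemmas,
\[u(P_0(K))\approx u(P_p(K))-u(P_p(\bigcirc))\geq-4.\]
The same lower bound holds for $-K$. The link $P_0(K\#-K)$ is concordant to the unlink, so \eqref{eq:add} gives $u(P_0(K))+u(P_0(-K))\approx0$. This bounds $u(P_0(K))$ from above.
\end{proof}

\subsection{The links $\mathcal L_r$}
\begin{proof}[Proof of Theorem \ref{teo:example}]
The untwisted positive Whitehead double of the right-handed trefoil is topologically slice \cite{FQ} and has $\upsilon=-1$ \cite{OSSUps}. Let $K$ be the connected sum of $r$ copies of it, and let $K_{2,1}$ be its $(2,1)$-cable. We obtain $\mathcal L_r$ from $P_0(K)$ by summing the first component with $-K_{2,1}$ and the second with $-K$. This link is topologically slice because $K$ is. Its components are $K_{2,1}\#-K_{2,1}$ and $K\#-K$, which proves (1).

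The cable $K_{2,1}$ bounds a M\"obius band in a solid torus that misses the second component. The boundary sum of this band with its mirror image is a punctured Klein bottle in $S^3$. Push it slightly into $D^4$, where it has Euler number zero, and place a slice disk for the second component deeper in the ball. This proves (2).

Chen's cabling inequality \cite[Theorem 1.3]{Chen} gives $\Upsilon_K(2t)-t\leq\Upsilon_{K_{2,1}}(t)\leq\Upsilon_K(2t)$ for $t\in[0,1]$. Together with (U1), (U2) and Proposition \ref{prop:bounded}, it yields
\[u(\mathcal L_r)\approx u(P_0(K))-\Upsilon_{K_{2,1}}(\tfrac12)-\Upsilon_K(1)\approx-2\upsilon(K)=2r.\]

Let $F=F_1\sqcup F_2$ be as in (3). The linking number is zero and $F_1$ is orientable, so $e(F)=e(F_2)$. Theorem \ref{teo:ball}, applied to the slice knot $\partial F_2$ at $t=1$, gives $\frac14e(F_2)\leq\frac12b_1(F_2)$. Applied to $\mathcal L_r$ at $t=(\frac12,1)$, it gives
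\[u(\mathcal L_r)-\frac12\leq\frac{e(F_2)}4+\frac{b_1(F_1)}4+\frac{b_1(F_2)}2\leq\frac{b_1(F_1)}4+b_1(F_2).\]
This proves (3).
\end{proof}

\end{document}
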